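\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem,booktabs,longtable,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\rht}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\om}{\omega}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On minimal singular vectors of simply-laced universal affine vertex algebras: a shorter proof}
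\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kg$ be a simply-laced simple Lie algebra, and $\kappa$ a non-critical level at which the vertex algebra $V^\kappa(\kg)$ is not simple. Jiang and Song found the weights and multiplicities of its singular vectors of lowest conformal weight. We give a shorter proof of their theorem, whose only substantial input is the Gorelik--Kac determinant formula. In types $\mathsf A$ and $\mathsf D$ we write the first layer of that formula without cancellation, and find its lowest term by one division with remainder. In type $\mathsf E$, where the original proof was omitted, we give the calculation in a form that can be followed by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kg$ be a complex simple Lie algebra of type $\mathsf A$, $\mathsf D$ or $\mathsf E$, with Coxeter number $h$, highest root $\theta$ and fundamental weights $\om_i$ in Bourbaki's numbering. For $\kappa\neq-h$, denote by $V^\kappa(\kg)$ the universal affine vertex algebra of level $\kappa$ and by $N_\kappa(\kg)$ its maximal ideal. By a theorem of Gorelik and Kac \cite{GK07}, this ideal is non-zero precisely when
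\[
\kappa+h=p/q,\qquad p\in\mathbb Z_{\geq2},\quad q\in\mathbb Z_{\geq1},\quad (p,q)=1,
\]
and we assume this throughout. If $p\geq h$, the level is admissible and one singular vector generates the ideal \cite{KW89}. For $p<h$, particular levels were studied in \cite{AP08,AM17} and elsewhere. Jiang and Song \cite{JS25} then found the lowest component of $N_\kappa(\kg)$ at all levels, and Jiang and Wu \cite{JW26} treated types $\mathsf B$ and $\mathsf C$ by the same method. More recently, all generators of the ideal were determined by Jin \cite{Jin26} in type $\mathsf A$ and by Jiang, Song and Wu \cite{JSW26} in every type. These stronger results rest on Kazhdan--Lusztig theory and, in \cite{JSW26}, on coherent sheaves on the Springer resolution.

The proof in \cite{JS25} is elementary, but in type $\mathsf D$ it requires a long analysis of cancellations and a separate appendix of inequalities. In type $\mathsf E$ it is omitted, and the result is confirmed by computer. The purpose of this paper is to give a shorter proof that covers all three types.

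Call a singular vector \emph{minimal} if it lies in the lowest non-zero component of $N_\kappa(\kg)$. Its weight has the form $\kappa\Lambda_0-qD_p\delta+\lambda$ with $\lambda$ dominant. The \emph{multiplicity} of $\lambda$ is the number of linearly independent minimal singular vectors of this weight. The following are Theorems 1.1--1.3 of \cite{JS25}, with the weights in types $\mathsf A$ and $\mathsf E$ rewritten in terms of the $\om_i$.

\begin{theorem}\label{thmA}
Let $\kg=\mathfrak{sl}_n$. The number $D_p$ and the weights $\lambda$ are as follows, and every $\lambda$ has multiplicity one.
\begin{enumerate}
\item If $p\geq n$, then $D_p=p-n+1$ and $\lambda=D_p\theta$.
\item If $p=2$ and $n$ is odd, then $D_p=n$, and the weights are $2\om_1+\om_{n-2}$ and $\om_2+2\om_{n-1}$.
\item If $(n,p)=(5,3)$, then $D_p=4$, and the weights are $2\theta$, $\om_1+2\om_2$ and $2\om_3+\om_4$.
\item If $(n,p)=(7,4)$ or $(8,3)$, then $D_p=4$ or $6$ respectively, and $\lambda=2\theta$.
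\item Otherwise put $s_1=\lfloor n/p\rfloor$, $s_2=\lceil n/p\rceil$ and $a_i=|n-ps_i|+1$. Then $D_p=\min\{s_1a_1,s_2a_2\}$, and the weights are the $\lambda_i$ with $s_ia_i=D_p$, where $\lambda_1=\om_{a_1}+\om_{n-a_1}$ and $\lambda_2=a_2\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmD}
Let $\kg$ be of type $\mathsf D_n$, $n\geq4$, and put $\eta_j=\epsilon_1+\dots+\epsilon_j$.
\begin{enumerate}
\item If $p\geq2n-2$, then $D_p=p-2n+3$ and $\lambda=D_p\theta$.
\item There are five special cases:
\[
\begin{array}{l|c|l}
 & D_p & \lambda\\ \hline
p=3,\ 3\mid n-1 & 2n-1 & 3\epsilon_1+2\epsilon_2+\epsilon_3\\
p=5,\ n=7 & 11 & 3\epsilon_1+2\epsilon_2+2\epsilon_3+2\epsilon_4+\epsilon_5\\
p=5,\ n=12 & 20 & 4\theta\\
p=4,\ n=4 & 2 & 2\epsilon_1,\ \ \eta_3\pm\epsilon_4\\
p=5,\ n=4 & 4 & 4\epsilon_1,\ \ 2(\eta_3\pm\epsilon_4)
\end{array}
\]
\item Otherwise put $s_1=\lfloor(2n-1)/p\rfloor$ and $s_2=\lceil(2n-1)/p\rceil$, and consider the rows below whose condition holds:
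\[
\begin{array}{c|l|l|l}
i & \text{condition} & D_{(i)} & \lambda_i\\ \hline
0 & p\text{ even} & n-p/2 & \eta_{\min\{p,\,2n-p\}}\\
1 & s_1(p-1)\text{ odd} & s_1(n-ps_1/2) & \eta_{2n-ps_1}\\
1 & s_1(p-1)\text{ even} & s_1(2n+1-ps_1) & 2\eta_{2n+1-ps_1}\\
2 & s_2\text{ odd} & s_2(ps_2-2n+3) & (ps_2-2n+3)\theta\\
2 & s_2\text{ even} & s_2(ps_2/2-n+1) & (ps_2-2n+2)\epsilon_1
\end{array}
\]
Then $D_p=\min_iD_{(i)}$, and the weights are the $\lambda_i$ with $D_{(i)}=D_p$.
\end{enumerate}
If $p=2$ and $n$ is even, the weight $\theta$ has multiplicity two. In all other cases every $\lambda$ has multiplicity one.
\end{theorem}

\begin{theorem}\label{thmE}
Let $\kg$ be of type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. If $p\geq h$, then $D_p=p-h+1$ and $\lambda=D_p\theta$. If $p<h$, then $D_p$ and $\lambda$ are given in Table~\ref{tab:result}. Every $\lambda$ has multiplicity one.
\end{theorem}

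\begin{table}[ht]
\centering\footnotesize
\caption{$D_p$ and $\lambda$ in type $\mathsf E$ for $p<h$}\label{tab:result}
\smallskip
$\begin{array}{ccl|ccl|ccl}
\multicolumn{3}{c|}{\mathsf E_6}&\multicolumn{3}{c|}{\mathsf E_7}&\multicolumn{3}{c}{\mathsf E_8}\\
p&D_p&\lambda&p&D_p&\lambda&p&D_p&\lambda\\ \hline
2&12&\om_4&2&9&\om_1&2&30&\om_7\\
3&4&\om_2&3&14&\om_2+\om_7&3&31&\om_7+\om_8\\
4&12&\om_1+2\om_2+\om_6&4&15&3\om_1&4&12&\om_1\\
5&6&3\om_1,\ 3\om_6&5&14&2\om_1+\om_6&5&18&\om_6\\
6&3&\om_1+\om_6&6&5&2\om_7&6&22&4\om_8\\
7&8&2\om_1+\om_2+2\om_6&7&4&\om_6&7&15&\om_2+\om_8\\
8&3&\om_4&8&7&2\om_2&8&6&\om_1\\
9&2&\om_1+\om_6&9&6&\om_4&9&19&\om_2+\om_6\\
10&4&2\om_1+2\om_6&10&3&2\om_7&10&10&2\om_1\\
11&6&3\om_1+3\om_6&11&6&4\om_7&11&24&3\om_1+\om_6\\
&&&12&3&\om_3&12&5&\om_7\\
&&&13&6&2\om_3&13&14&\om_1+2\om_7\\
&&&14&2&\om_6&14&7&\om_3\\
&&&15&4&2\om_6&15\text{--}17&6(p-14)&(p-14)\om_6\\
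&&&16&6&3\om_6&18\text{--}19&4(p-17)&(p-17)\om_2\\
&&&17&8&4\om_6&20\text{--}23&3(p-19)&(p-19)\om_7\\
&&&&&&24\text{--}29&2(p-23)&(p-23)\om_1
\end{array}$
\end{table}

We owe to \cite{JS25} the starting point: the virtual characters $M_{p,D}$ extracted from the determinant, their antisymmetry, and the use of the Sugawara operator to control multiplicities. Our argument in type $\mathsf A$ is a condensed form of theirs, and the distinction in type $\mathsf D$ between terms with one and with two new entries also appears in \cite{JS25,JW26}. All of this is reproved below. The simplifications are the following.
\begin{itemize}
\item A short bound on the pole of the inverse Shapovalov form replaces the Jantzen filtration. For Verma modules, bounds of this kind go back to Ostapenko \cite{Os92}.
\item Each term is written as $\rho$ shifted by a multiple of $p$ along a root of either sign. In type $\mathsf D$ the regular terms can then be listed in a few lines, as in the bead form of the Murnaghan--Nakayama rule, and a symmetry $Z_{k,l}=Z_{l,k}$ removes all remaining cancellation.
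\item The minimum is found directly from the residue of $n$ or $2n-1$ modulo $p$. The special cases come out of the same comparison.
\item In type $\mathsf E$ the terms do not depend on $p$, so one list serves all levels. In the classical del Pezzo coordinates \cite{Man74}, producing it only involves intersecting triples of digits and sorting integers. This part remains a finite calculation, and we print its data.
\end{itemize}
We do not discuss the second topic of \cite{JS25}, the Weyl group elements attached to these weights.

Section~2 fixes notation and states the determinant formula. Section~3 reduces the problem to the characters $M_{p,D}$ and settles the case $p\geq h$. Theorem~\ref{thmA} is proved in Section~4, and Theorems~\ref{thmD} and~\ref{thmE} in Section~5. The appendix lists the regular terms in type $\mathsf E$.

\section{Preliminaries}

\subsection{Affine Lie algebras and vacuum modules}

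Write $\kh$, $\Delta$, $\Delta^+$, $W$ and $\rho$ for the Cartan subalgebra, the roots, the positive roots, the Weyl group and the Weyl vector of $\kg$. The invariant form is normalized by $(\alpha|\alpha)=2$ for $\alpha\in\Delta$, so that $(\rho|\alpha)=\rht\alpha$. For an integral weight $\mu$ put
\[
\chi(\mu)=\frac{\sum_{w\in W}\det(w)e^{w\mu}}{\sum_{w\in W}\det(w)e^{w\rho}}.
\]
Then $\chi(w\mu)=\det(w)\chi(\mu)$, and $\chi(\mu)\neq0$ exactly when $\mu$ is regular. For dominant $\lambda$, $\chi(\lambda+\rho)$ is the character of the simple module $L_\kg(\lambda)$.

Our conventions for the affine algebra $\widehat\kg$, its modes $x(j)$ and the weights $\Lambda_0,\delta$ are those of \cite{Kac90}. We identify the vacuum modules $V^k(\kg)$ of all levels $k$ with the graded space $V=U(\kg\otimes t^{-1}\mathbb C[t^{-1}])=\bigoplus_{d\geq0}V_{[d]}$. The operators $x(j)$ are polynomial in $k$, and independent of $k$ for $j\leq0$. If $\{x_i\}$, $\{x^i\}$ are dual bases of $\kg$ and $\Omega=\sum_ix_i(0)x^i(0)$, the Sugawara construction gives
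\begin{equation}\label{sug}
(k+h)d-\tfrac12\Omega=\sum_{j\geq1}\sum_ix_i(-j)x^i(j)\qquad\text{on }V_{[d]}.
\end{equation}

A singular vector is a non-zero weight vector of $N_\kappa(\kg)$ killed by the positive root vectors of $\widehat\kg$. All $x(j)$ with $j>0$ kill the lowest component of $N_\kappa(\kg)$. The minimal singular vectors are therefore the $\kg$-highest weight vectors of that component, and our task is to find its character.

\subsection{Shapovalov form and the vacuum determinant}

Let $\sigma$ be the Chevalley anti-involution of $\kg$. The Shapovalov form $S(k)$ on $V$ takes the value $1$ on the vacuum and makes $x(j)$ adjoint to $\sigma(x)(-j)$. Distinct weight spaces are orthogonal, and the radical of $S(\kappa)$ is $N_\kappa(\kg)$. Let $S_\nu(k)$ be the restriction to the weight space $V_\nu$ of weight $k\Lambda_0-\nu$, and put $P=\sum_\nu(\dim V_\nu)e^{-\nu}$.

\begin{theorem}[\cite{GK07}]\label{GK}
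Up to a non-zero constant,
\[
\det S_\nu(k)=\prod_{a,j\geq1}\ \prod_{\alpha\in\Delta\cup\{0\}}
\Bigl(j(k+h)+(\rho|\alpha)-\tfrac a2(\alpha|\alpha)\Bigr)^{d_{a,j,\alpha}(\nu)\dim\kg_\alpha},
\]
where $\kg_0=\kh$ and the integers $d_{a,j,\alpha}(\nu)$ are defined by $\sum_\nu d_{a,j,\alpha}(\nu)e^{-\nu}=P\,e^{-aj\delta}\chi(\rho-a\alpha)$.
\end{theorem}

\section{Minimal conformal weight of $N_\kappa(\kg)$}

A \emph{move} is a triple $(\alpha,a,b)$ with $\alpha\in\Delta$, $a,b\in\mathbb Z_{\geq1}$ and $a=b+\rht\alpha$. Its \emph{degree} is $ab/p$. Since $s_\alpha(\rho+b\alpha)=\rho-a\alpha$, we have
\begin{equation}\label{value}
\chi(\rho-a\alpha)=-\chi(\rho+b\alpha).
\end{equation}
We call this the \emph{value} of the move, and call the move \emph{regular} if its value is not zero. For $D\geq1$, let $M_{p,D}$ be the sum of the values of the moves of degree $D$ with $p\mid b$.

\begin{theorem}\label{first}
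Suppose that $M_{p,D'}=0$ for all $D'<D$. Then $N_\kappa(\kg)_{[c]}=0$ for $c<qD$, and $\ch N_\kappa(\kg)_{[qD]}=M_{p,D}$.
\end{theorem}

\begin{proof}
A linear factor in Theorem~\ref{GK} vanishes at $k=\kappa$ exactly when $\alpha\neq0$, $j=qs$ for some $s\geq1$, and $(\alpha,a,ps)$ is a move. Hence
\[
\sum_\nu\bigl(\operatorname{ord}_{k=\kappa}\det S_\nu(k)\bigr)e^{-\nu}=P\sum_{D'\geq1}e^{-qD'\delta}M_{p,D'}.
\]
Put $d=qD$, and regard the form on $V_{[c]}$ as a map $B_c(k)\colon V_{[c]}\to V_{[c]}^*$. As $P$ has constant term $1$, the maps $B_c(\kappa)$ with $c<d$ are invertible, and the coefficients of $M_{p,D}$ are the orders of vanishing of $\det B_d$ on the weight spaces of $V_{[d]}$. We must show that these orders equal the coranks at $k=\kappa$. By the Smith normal form, it suffices to show that $B_d^{-1}$ has at most a simple pole there.

Adjointness gives $x(j)B_d^{-1}=B_{d-j}^{-1}\,\sigma(x)(-j)^*$, which is regular at $\kappa$ for $j\geq1$. By \eqref{sug}, $\bigl((k+h)d-\frac12\Omega\bigr)B_d^{-1}$ is regular at $\kappa$. Since $\Omega$ is diagonalizable and independent of $k$, the inverse of $(k+h)d-\frac12\Omega$ has only simple poles.
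\end{proof}

Thus $D_p$ is the least $D$ with $M_{p,D}\neq0$, and the multiplicity of $\lambda$ is the coefficient of $\ch L_\kg(\lambda)$ in $M_{p,D_p}$. In particular these coefficients are non-negative, so we need not compute signs when no two terms can cancel.

By \eqref{value}, the \emph{transpose} $(-\alpha,b,a)$ of a move $(\alpha,a,b)$ has the same degree and the opposite value. We write $\one{C}$ for $1$ if the condition $C$ holds and for $0$ otherwise.

\begin{lemma}\label{transpose}
The moves with $p\mid a$ may be omitted from $M_{p,D}$. Moreover,
\begin{equation}\label{positive}
M_{p,D}=\sum\bigl(\one{p\mid b}-\one{p\mid a}\bigr)\chi(\rho+a\beta),
\end{equation}
summed over $\beta\in\Delta^+$ and $a\geq1$ with $ab=pD$, where $b=a+\rht\beta$.
\end{lemma}

\begin{proof}
The moves with $p\mid a$ and $p\mid b$ cancel in transposed pairs. Every move is either $(-\beta,a,b)$ with $\beta\in\Delta^+$, of value $\chi(\rho+a\beta)$, or the transpose of such a move.
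\end{proof}

\begin{coro}\label{admissible}
If $p\geq h$, then $D_p=p-h+1$ and $M_{p,D_p}=\ch L_\kg(D_p\theta)$.
\end{coro}

\begin{proof}
A move with $p\mid b$ has degree at least $a$, and $a\geq b-\rht\theta\geq p-h+1$. Equality throughout forces $b=p$ and $\alpha=-\theta$, and this move has value $\chi(\rho+a\theta)$.
\end{proof}

From now on $p<h$.

\section{Type $\mathsf A$}

\subsection{$M_{p,D}$ for type $\mathsf A$}

After adding a constant to all coordinates, $\rho=(n,\dots,2,1)$. Let $e_x=\epsilon_{n+1-x}$ be the basis vector at which $\rho$ has entry $x$. The root $\alpha=e_x-e_y$ has height $x-y$, and $\rho+b\alpha$ arises from $\rho$ by replacing the entries $x,y$ with $x+b,\,y-b$.

\begin{lemma}\label{Amoves}
A move $(e_x-e_y,a,b)$ is regular if and only if $x+b>n$ and $y-b<1$. Two regular moves whose values agree up to sign are equal or transposed.
\end{lemma}

\begin{proof}
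Since $a=b+x-y\geq1$, the entry $x+b$ exceeds both $x$ and $y$, and $y-b$ is smaller than both. Each of them therefore repeats an unchanged entry unless it lies outside $[1,n]$. For a regular move, the set of entries determines $\{x,y\}$ and $x+b$. The two ways of ordering $\{x,y\}$ give a move and its transpose.
\end{proof}

By Lemma~\ref{transpose}, it remains to find the regular moves of least degree among those with $b=ps$ and $p\nmid a$. Each contributes one weight, and these weights are distinct.

\subsection{Values of $D_p$ and corresponding weights}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $n=ps_1+r$ with $0\leq r<p$. A move with $b=ps$ has degree $sa$. By Lemma~\ref{Amoves} it is regular when $x\geq\max\{1,n+1-b\}$ and $y\leq\min\{n,b\}$. So $a\geq|n-b|+1$, with equality for one pair $(x,y)$, and two pairs give the next value of $a$. The condition $x\neq y$ is automatic when $p\nmid a$.

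For $s\geq s_2$ the degree is thus at least $s_2a_2$. Equality requires $s=s_2$ and $\alpha=-\theta$, which gives the weight $\lambda_2=a_2\theta$. This move satisfies $p\nmid a_2$ unless $r=1$.

\emph{Suppose that $r\leq p-2$.} For $s\leq s_1$ the least $a$ is $n+1-ps$, which is not divisible by $p$. Since
\[
s(n+1-ps)-s_1a_1=(s_1-s)(ps-r-1),
\]
the least degree in this range is $s_1a_1$, and it occurs only at $s=s_1$. That move replaces the entries $r+1,\,n-r$ with $n+1,\,0$, so its weight is $\lambda_1$. If $r=1$, then $s_2a_2=ps_2>2s_1=s_1a_1$, so the absence of the move with weight $\lambda_2$ does no harm. This proves (5) for these $r$.

\emph{Suppose that $r=p-1$.} For $s\leq s_1$ the least $a$ with $p\nmid a$ is now $n+2-ps$, and
\[
s(n+2-ps)-(n+2-p)=(s-1)\bigl(p(s_1-s)+1\bigr).
\]
So the least degree in this range is $n+2-p=ps_1+1$. It occurs only for $s=1$ and $(x,y)=(n+2-p,\,p)$ or $(n+1-p,\,p-1)$. We compare it with $s_2a_2=2s_1+2$.

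If $p=2$, the two moves with $s=1$ have the smaller degree, and sorting their entries gives (2). If $(p,s_1)=(3,1)$, the degrees are equal and we get (3). In all other cases $D_p=2s_1+2$ and $\lambda=2\theta$. This is the prediction of (5) unless $s_1a_1=ps_1\leq2s_1+2$, that is, unless $(p,s_1)=(4,1)$ or $(3,2)$. These two cases are (4).
\end{proof}

\section{Types $\mathsf D$ and $\mathsf E$}

\subsection{$M_{p,D}$ for type $\mathsf D$}

Here $\rho=(n-1,\dots,1,0)$, and a weight is regular when its entries have distinct absolute values. Put $e_{\pm x}=\pm\epsilon_{n-x}$ for $0\leq x<n$. Then $(\rho|e_x)=x$, and there are two labels $+0$ and $-0$ of value zero. The roots are the vectors $e_x+e_y$ with $x>y$ and $x\neq-y$, of height $x+y$.

For $k,l\geq1$ with $|k-l|<n\leq k+l$, let $Z_{k,l}=\chi(\mu)$, where $\mu$ arises from $\rho$ by replacing the entry $|k-l|$ with $k+l$. When $k=l$ we take instead the sum of the two characters obtained by replacing $0$ with $\pm2k$. Clearly
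\[
Z_{k,l}=Z_{l,k},
\]
and different unordered pairs $\{k,l\}$ involve different irreducible characters. With $s_1,s_2$ as in Theorem~\ref{thmD}, define four families of \emph{terms}:
\[
\begin{array}{l|l|l|c}
\text{family}&\text{defined for}&\text{terms}&\text{degree}\\ \hline
\cY_s&s\geq1&\text{values of moves }(e_x+e_y,a,ps),\ \ y\geq n-ps,\ p\nmid a&sa\\
\cL_s&s\leq s_1,\ s\text{ odd},\ p\text{ even}&-Z_{k,l},\ \ l=ps/2,\ \ n-l\leq k<n&sk\\
\cR_s&s\geq s_2,\ s\text{ even}&Z_{k,l},\ \ k=ps/2,\ \ k-n<l<n,\ \ p\nmid2l&sl\\
\cO&&-Z_{k,l},\ \ k-n<l<n\leq k,\ \ p\mid2l,\ \ p\nmid k&2kl/p
\end{array}
\]

\begin{lemma}\label{Dterms}
$M_{p,D}$ is the sum of the terms of degree $D$, and all terms are non-zero. Two terms have no irreducible constituent in common, unless they are the equal terms $-Z_{k,l}$ and $-Z_{l,k}$ from the families $\cL_s$.
\end{lemma}

\begin{proof}
Let $(\alpha,a,b)$ be a move with $\alpha=e_x+e_y$. Up to sign, $\rho+b\alpha$ has the entries $x+b,\,y+b$ in place of $|x|,|y|$. From $x>y$ and $a=b+x+y\geq1$ we get $x+b>\max\{|x|,|y|\}$, so regularity forces $x+b\geq n$. Since $y+b>-x$, it also forces $y+b\geq n$ or $|y+b|\in\{|x|,|y|\}$, and the latter means $y+b=x$ or $y+b=-y$. Conversely, these conditions imply regularity. A regular move thus creates two entries outside $[1-n,n-1]$ or one. Moves of the two kinds give different $W$-orbits, and transposition preserves each kind.

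\emph{Two new entries: $y+b\geq n$.} The orbit determines $\{|x|,|y|\}$, $x+b$ and $y+b$. It therefore determines $x-y$ and $x^2+y^2$, hence $x+y$ up to sign, hence the move up to transposition. (The labels $\pm0$ give different orbits, because $W$ preserves the product of the entries.) Omitting the moves with $p\mid a$ leaves the families $\cY_s$, whose terms have distinct constituents.

\emph{One new entry.} The moves with $y+b=-y$ are the triples $(e_{k-l}+e_{-l},\,k,\,2l)$ with
\begin{equation}\label{range}
k,l\geq1,\qquad l<n,\qquad |k-l|<n\leq k+l
\end{equation}
and $k\neq2l$. Those with $y+b=x$ are their transposes. For the former, $\rho+b\alpha$ arises from $\rho$ by replacing $|k-l|$ with $\pm(k+l)$ and negating the entry $l$. An even number of sign changes does not affect $\chi$, and for $k\neq l$ there is a zero entry whose sign may be changed freely. So the value of the move is $-Z_{k,l}$. For $k=l$, the values for the two labels $\pm0$ add up to $-Z_{k,k}$.

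Hence these moves and their transposes contribute
\[
\sum\bigl(\one{p\mid k}-\one{p\mid2l}\bigr)Z_{k,l}
\]
to $M_{p,D}$, the sum being over \eqref{range} with $2kl=pD$. We have dropped the condition $k\neq2l$, as the coefficient vanishes when it fails. The part of the range with $k<n$ is symmetric in $k$ and $l$, so in that part we may replace $\one{p\mid k}$ with $\one{p\mid l}$. The coefficient becomes $-1$ if $2l$ is an odd multiple of $p$, and $0$ otherwise. This gives the families $\cL_s$. The part with $k\geq n$ gives the families $\cR_s$ and $\cO$, and there each unordered pair occurs at most once because $k>l$.
\end{proof}

\subsection{Values of $D_p$ and corresponding weights}

By Lemma~\ref{Dterms}, $D_p$ is the least degree of a term. Put $m=2n-1=ps_1+r$ with $0\leq r<p$, and
\[
F(s)=s(|m-ps|+2),\qquad G(s)=\tfrac12s(|m-ps|+1)<F(s).
\]
The terms of $\cL_s$ and $\cR_s$ have degree at least $G(s)$. In $\cY_s$ we have $x>y\geq y_0:=\max\{n-ps,\,1-n\}$. So $a\geq|m-ps|+2$, and the degree is at least $F(s)$. The pair $(x,y)=(y_0+1,y_0)$ gives this least $a$. If that $a$ is divisible by $p$, then $ps\geq3$, and the next value is given by $(y_0+2,y_0)$ alone.

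In this notation $D_{(0)}=G(1)$. The number $D_{(1)}$ is $G(s_1)$ if $\cL_{s_1}$ is defined and $F(s_1)$ otherwise. Likewise $D_{(2)}$ is $G(s_2)$ if $\cR_{s_2}$ is defined and $F(s_2)$ otherwise. Thus, for $i=1,2$, the number $D_{(i)}$ is a lower bound for the degrees in the families with index $s_i$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
\emph{Step 1: only the indices $1,s_1,s_2$ matter.} If $p$ is even, $\cL_1$ has a term of degree $n-p/2$, while the degrees in $\cO$ are at least $n$. If $p$ is odd, $\cY_1$ has a term of degree at most $m+3-p$, while the degrees in $\cO$ are at least $2n$. So $D_p\leq m$, and $\cO$ can be discarded.

For $s\leq s_1$, the least $a$ in $\cY_s$ and the least $2k$ in $\cL_s$ both have the form $u-ps$, with $u>m$ independent of $s$. The difference
\begin{equation}\label{concave}
s(u-ps)-(u-p)=(s-1)\bigl(u-p(s+1)\bigr)
\end{equation}
is positive for $1<s<s_1$, so these indices can be discarded. For $s\geq s_2$ the least degree in $\cY_s$ increases with $s$.

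Finally, take a term of $\cR_s$ with $s>s_2$. If $l\geq p$, its degree is at least $ps>m$. If $l<p$, then $p(s-1)-m+2\leq2l-p+1\leq l$. So $\cY_{s-1}$ has a term with $a\leq l$, which has smaller degree.

\emph{Step 2: attainment of the bounds.} The bound $D_{(0)}$ is always attained. The bound $D_{(1)}$ is attained unless $p$ divides $a=r+2$, that is, unless $r=p-2$.

We claim that $D_{(2)}$ is attained whenever $D_{(2)}\leq D_{(1)}$. If $r=0$, the two bounds belong to the same term. Let $r>0$, so that $s_2=s_1+1$. For odd $s_2$, failure would mean that $p$ divides $a=p-r+2$, so $r=2$. But then $ps_1=m-2$ is odd, although $s_1$ is even. For even $s_2$, failure means that $p$ divides $2l=p-r+1$, so $r=1$. Then $s_1$ is odd and $ps_1=m-1$, so $p$ is even and $D_{(1)}=s_1<D_{(2)}$.

\emph{Step 3: the minimum.} Suppose that $r\neq p-2$. By Step 2, $\min_iD_{(i)}$ is attained, and it remains to exclude $\cY_1$ when $s_1>1$.
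\begin{itemize}
\item If $p$ is even, then $F(1)>D_{(0)}$.
\item If $r<p-2$, then $F(1)>F(s_1)\geq D_{(1)}$ by \eqref{concave}.
\item If $p$ is odd and $r=p-1$, then $ps_2=2n$, so $s_2$ is even and $D_{(2)}=s_1+1<ps_1+1=F(1)$.
\end{itemize}
Hence $D_p=\min_iD_{(i)}$, and the minimal terms are those attaining a bound $D_{(i)}=D_p$.

Suppose that $r=p-2$. Then $ps_2=2n+1$, so $p$ and $s_2$ are odd and $s_1$ is even. The least degrees in $\cY_1$, $\cY_{s_1}$, $\cY_{s_2}$ are
\[
ps_1+1,\qquad (p+1)s_1,\qquad 4s_1+4=D_{(2)},
\]
while $D_{(1)}=ps_1$. If $(p-4)s_1>4$, then $D_{(2)}<D_{(1)}$ and the same conclusion holds. Otherwise $p=3$ and $3\mid n-1$, or $p=5$ and $n\in\{7,12\}$. For $(p,n)=(5,12)$ the minimum is $20$, attained in $\cY_{s_2}$ with weight $4\theta$. In the other cases it is $ps_1+1$, attained by the term of $\cY_1$ that replaces $n-p+2,\,n-p$ with $n+2,\,n$. Sorting the entries gives the first two rows of (2).

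\emph{Step 4: the weights.} The terms attaining the bounds are as follows.
\begin{itemize}
\item In $\cL_s$, the entry $|n-ps|$ is replaced with $n$. The weight is $\eta_{\min\{ps,\,2n-ps\}}$.
\item In $\cY_{s_1}$, the entries $|n-ps_1|$, $|n+1-ps_1|$ are replaced with $n$, $n+1$. If $ps_1>n$, the weight is $2\eta_{2n+1-ps_1}$.
\item In $\cY_{s_2}$, the root is $-\theta$ and the weight is $a\theta$.
\item In $\cR_{s_2}$, the entry $n-1$ is replaced with $n-1+2l$. The weight is $2l\epsilon_1$.
\end{itemize}
When the entry $0$ is replaced, a second weight appears, with $-\epsilon_n$ in place of $\epsilon_n$. Since $p(s_1+1)\geq2n$, we have $ps_1\geq n$, and $ps_1\geq4n/3>n+1$ if $s_1>1$. So the entry $0$ is replaced only when $p=n$, or when $p=n+1$ is odd. The pair $(D_{(1)},D_{(2)})$ is then $(n/2,2)$ for even $p=n$, $(n+1,2)$ for odd $p=n$, and $(n,4)$ for odd $p=n+1$. Such a term is therefore minimal only for $n=4$ and $p\in\{4,5\}$, which gives the last two rows of (2). In all remaining cases we obtain the weights $\lambda_i$ of (3).

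\emph{Step 5: multiplicities.} By Lemma~\ref{Dterms}, a weight is repeated only if $s_1>1$ and the minimal terms of $\cL_1$ and $\cL_{s_1}$ are $-Z_{k,l}$ and $-Z_{l,k}$. This means that $s_1\geq3$ is odd and $p(s_1+1)=2n$. Then $D_{(0)}=D_{(1)}=ps_1/2$ and $D_{(2)}=s_1+1$, so these two terms are minimal exactly when $p=2$. In that case $n=s_1+1$ is even, and the repeated weight is $\eta_2=\theta$.
\end{proof}

\subsection{Type $\mathsf E$}

We use formula \eqref{positive}, in which the characters $\chi(\rho+a\beta)$ are independent of $p$. As there, $b=a+\rht\beta$.

\begin{lemma}\label{Eregular}
Let $\beta\in\Delta^+$ and $a\geq1$. The weight $\rho+a\beta$ is regular if and only if no root $\gamma$ of height $a$ satisfies $(\beta|\gamma)=-1$. This is always the case when $b\geq h$.
\end{lemma}

\begin{proof}
For $\gamma\in\Delta^+$ we have $(\rho+a\beta|\gamma)=\rht\gamma+a(\beta|\gamma)$ and $(\beta|\gamma)\geq-1$. If $(\beta|\gamma)=-1$ and $\rht\gamma=a$, then $\beta+\gamma$ is a root of height $b$, so $b<h$.
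\end{proof}

Take an orthogonal basis $f,e_0,\dots,e_7$ with $(f|f)=-1$ and $(e_i|e_i)=1$. In this model (see \cite[Ch.~IV]{Man74}) the positive roots of $\mathsf E_8$ are the following, where $i<j<k$ lie in $\{0,\dots,7\}$:
\[
\begin{array}{c|cccc}
\text{name}&[ij]&ijk&\ov{ij}&\hat\imath\\ \hline
\text{vector}&e_j-e_i&f+e_i+e_j+e_k&2f+\sum_{u\neq i,j}e_u&3f+e_i+\sum_ue_u\\
\text{height}&j-i&i+j+k-2&24-i-j&22+i
\end{array}
\]
The simple roots $\alpha_1,\dots,\alpha_8$ are $[01]$, $012$, $[12]$, $[23]$, \dots, $[67]$. The roots of $\mathsf E_\ell$ are those in the span of $f,e_0,\dots,e_{\ell-1}$. Two positive roots have inner product $-1$ exactly in these cases:
\begin{equation}\label{rules}
\begin{gathered}
[ij]\text{ and }[jk];\qquad [ij]\text{ and }\hat\imath;\qquad [ij]\text{ and a triple containing $i$ but not $j$};\\
[ij]\text{ and a barred pair containing $j$ but not $i$};\\
\text{two disjoint triples};\qquad\text{a barred pair and a triple containing it}.
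\end{gathered}
\end{equation}

A vector $zf+\sum y_ie_i$, written $(z;y_0,\dots,y_{\ell-1})$, defines a weight by its inner products with the roots. In particular $\rho=(2;0,1,\dots,\ell-1)$. To make a weight dominant, sort the $y_i$ increasingly. If $v=z-y_0-y_1-y_2$ is positive, add $v$ to $z,y_0,y_1,y_2$, which is the reflection in $\alpha_2$, and repeat. Each transposition and each reflection changes the sign of $\chi$. For example, in $\mathsf E_8$ with $a=11$ and $\beta=456$,
\begin{align*}
(13;0,1,2,3,15,16,17,7)&\to(13;0,1,2,3,7,15,16,17)\\
&\to(23;3,7,10,11,12,15,16,17)\to(26;6,10,11,12,13,15,16,17).
\end{align*}
This takes $11$ transpositions and $2$ reflections, so $\chi(\rho+11\beta)=-\ch L_\kg(3\om_1+\om_6)$.

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $D'_p$ be the number that Table~\ref{tab:result} gives for $D_p$. Call a pair $a<b$ \emph{needed} if some $p<h$ divides exactly one of $a,b$ and satisfies $ab\leq pD'_p$. By \eqref{positive}, only needed pairs contribute to the $M_{p,D}$ with $D\leq D'_p$. A needed pair has $a\leq D'_p$ for the $p$ in question. Table~\ref{tab:result} then shows that
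\begin{equation}\label{cutoff}
a\leq7\ \text{ in }\mathsf E_6,\qquad a\leq8\ \text{ in }\mathsf E_7,\qquad a\leq12\ \text{ or }\ b\leq18\ \text{ in }\mathsf E_8.
\end{equation}

For $b\geq h$ every weight $\rho+a\beta$ is regular. For $b<h$, the regular ones in the range \eqref{cutoff} are read off from Lemma~\ref{Eregular} and \eqref{rules}, and are listed in the appendix. Keep those with $(a,b)$ needed and make them dominant as above. The outcome is Table~\ref{tab:terms}, in which an entry $\pm\beta_{a,b}$ in the row of $\lambda$ means that $\chi(\rho+a\beta)=\pm\ch L_\kg(\lambda)$.

Fix $p$, and take a row with $ab=pD$ and $D\leq D'_p$. By \eqref{positive}, the coefficient of $\ch L_\kg(\lambda)$ in $M_{p,D}$ is the sum of the signs of the entries with $p\mid b$, minus the sum of the signs of those with $p\mid a$. This number is $1$ if $p$ appears in the last column of the row, and $0$ otherwise. For instance, in $\mathsf E_8$ with $p=11$, the entries cancel in pairs in the rows with $ab=132$, $165$, $198$, $220$, $231$ and $264$, except for $-456_{11,24}$. The rows marked with $p$ are exactly those prescribed by Table~\ref{tab:result}, so Theorem~\ref{first} completes the proof.
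\end{proof}

{\small
\begin{longtable}{>{$}r<{$}>{$}l<{$}>{$}l<{$}>{$}l<{$}}
\caption{The regular terms with $(a,b)$ needed}\label{tab:terms}\\
\toprule
ab&\lambda&\text{entries}&p\\
\midrule
\endfirsthead
\toprule
ab&\lambda&\text{entries}&p\\
\midrule
\endhead
\mathsf E_6&&&\\
12&\om_2&+\ov{67}_{1,12}-024_{2,6}-[23]_{3,4}&3\\
18&\om_1+\om_6&+135_{2,9}+[14]_{3,6}&6,9\\
24&\om_4&-345_{2,12}+034_{3,8}&2,8\\
30&3\om_1&-[12]_{5,6}&5\\
30&3\om_6&-[34]_{5,6}&5\\
36&\om_3+\om_5&+245_{3,12}+034_{4,9}&\\
40&2\om_1+2\om_6&+125_{4,10}+[14]_{5,8}&10\\
42&3\om_2&+\ov{67}_{3,14}-012_{6,7}&\\
48&\om_1+2\om_2+\om_6&+013_{6,8}&4\\
56&2\om_2+\om_4&-345_{4,14}-012_{7,8}&\\
56&2\om_1+\om_2+2\om_6&-[23]_{7,8}&7\\
66&3\om_1+3\om_6&+[05]_{6,11}&11\\
\midrule
\mathsf E_7&&&\\
18&\om_1&+\ov{07}_{1,18}-135_{2,9}-[14]_{3,6}&2\\
28&\om_6&+356_{2,14}&7,14\\
30&2\om_7&+036_{3,10}+[34]_{5,6}&6,10\\
36&\om_3&-\ov{17}_{2,18}+245_{3,12}+034_{4,9}&12\\
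42&\om_2+\om_7&-346_{3,14}&3\\
54&\om_4&+\ov{27}_{3,18}&9\\
56&2\om_2&+345_{4,14}+012_{7,8}&8\\
60&3\om_1&+\ov{07}_{3,20}-123_{6,10}&4\\
60&2\om_6&+256_{4,15}+045_{5,12}&15\\
66&4\om_7&+016_{6,11}&11\\
70&\om_3+2\om_7&+236_{5,14}+014_{7,10}&\\
70&2\om_1+\om_6&+023_{7,10}&5\\
78&2\om_3&+234_{6,13}&13\\
96&3\om_6&+156_{6,16}&16\\
136&4\om_6&+056_{8,17}&17\\
\midrule
\mathsf E_8&&&\\
30&\om_8&+\hat7_{1,30}-357_{2,15}-036_{3,10}-[34]_{5,6}&\\
48&\om_1&+\ov{02}_{2,24}-145_{4,12}&4,8,24\\
60&\om_7&-\hat6_{2,30}+\ov{25}_{3,20}+256_{4,15}+045_{5,12}&2,12,20\\
72&\om_2&-\ov{12}_{3,24}+\ov{37}_{4,18}-012_{8,9}&18\\
80&\om_1+\om_8&-\ov{26}_{4,20}+013_{8,10}&\\
90&\om_6&+\hat5_{3,30}-456_{5,18}-012_{9,10}&5,15\\
93&\om_7+\om_8&-\hat6_{3,31}&3\\
96&3\om_8&+\hat7_{3,32}-237_{6,16}-015_{8,12}&\\
98&\om_3&+234_{7,14}&14\\
100&2\om_1&+\ov{03}_{4,25}+\ov{27}_{5,20}&10,25\\
105&\om_2+\om_8&-235_{7,15}&7\\
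120&\om_5&-\hat4_{4,30}+\ov{23}_{5,24}&\\
126&2\om_7&+\ov{45}_{6,21}+256_{7,18}+034_{9,14}&21\\
128&\om_7+2\om_8&-\hat6_{4,32}+136_{8,16}&\\
132&4\om_8&+\hat7_{4,33}+[34]_{11,12}&6\\
152&2\om_2&+\ov{67}_{8,19}&19\\
156&3\om_1&+\ov{04}_{6,26}-[01]_{12,13}&26\\
160&\om_6+2\om_8&+\hat5_{5,32}-125_{10,16}&\\
165&\om_7+3\om_8&-\hat6_{5,33}-[15]_{11,15}&\\
170&5\om_8&+\hat7_{5,34}-[07]_{10,17}&\\
171&\om_2+\om_6&-345_{9,19}&9\\
182&2\om_1+\om_2&-\ov{14}_{7,26}-[01]_{13,14}&\\
182&\om_1+2\om_7&-[12]_{13,14}&13\\
192&\om_5+2\om_8&-\hat4_{6,32}+[04]_{12,16}&\\
192&2\om_6&+123_{12,16}&16\\
198&\om_6+3\om_8&+\hat5_{6,33}+126_{11,18}&\\
198&3\om_7&+267_{9,22}+045_{11,18}&22\\
204&\om_7+4\om_8&-\hat6_{6,34}+[16]_{12,17}&\\
216&4\om_1&+\ov{05}_{8,27}&27\\
220&\om_1+2\om_7+\om_8&-257_{10,22}-146_{11,20}&\\
231&\om_5+3\om_8&-\hat4_{7,33}-237_{11,21}&\\
238&\om_6+4\om_8&+\hat5_{7,34}-[25]_{14,17}&\\
264&\om_4+3\om_8&+\hat3_{8,33}-237_{12,22}&\\
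264&\om_1+\om_3+\om_7+\om_8&-357_{11,24}-246_{12,22}&\\
264&3\om_1+\om_6&-456_{11,24}&11\\
272&\om_5+4\om_8&-\hat4_{8,34}+[34]_{16,17}&\\
276&4\om_7&+067_{12,23}&23\\
280&5\om_1&+\ov{06}_{10,28}&28\\
306&\om_4+4\om_8&+\hat3_{9,34}+[34]_{17,18}&\\
306&3\om_6&-012_{17,18}&17\\
348&6\om_1&+\ov{07}_{12,29}&29\\
\bottomrule
\end{longtable}
}

\appendix

\section{Regular terms in type $\mathsf E$}

For each $a$ we list all $\beta\in\Delta^+$ such that $\rho+a\beta$ is regular, $b<h$, and \eqref{cutoff} holds. The subscript is $b$. There are none for $a=1$.

Each line is obtained by applying \eqref{rules} to the roots of height $a$, of which there are at most seven. Take $a=9$ in $\mathsf E_8$, where these roots are $047$, $056$, $137$, $146$, $236$, $245$. Every index $i$ lies in two of these triples that share no other index, so no $[ij]$ qualifies. A barred pair qualifies if it lies in none of the six triples, and a triple qualifies if it meets all six. The roots $\hat\imath$ have $b\geq30$.

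{\small
\begin{longtable}{r>{\raggedright\arraybackslash}p{0.86\textwidth}}
\toprule
$a$&roots $\beta_b$\\
\midrule
\endhead
$\mathsf E_6$&\\
2&$024_6$, $135_9$\\
3&$[23]_4$, $[14]_6$, $034_8$, $035_9$, $134_9$\\
4&$024_8$, $034_9$, $125_{10}$\\
5&$[12]_6$, $[34]_6$, $[14]_8$, $015_9$, $123_9$, $025_{10}$, $124_{10}$\\
6&$012_7$, $013_8$, $[03]_9$, $[25]_9$, $014_9$, $023_9$, $015_{10}$, $024_{10}$, $123_{10}$, $[05]_{11}$\\
7&$[23]_8$, $012_8$, $[13]_9$, $[24]_9$, $013_9$, $014_{10}$, $023_{10}$, $[04]_{11}$, $[15]_{11}$\\
\midrule
$\mathsf E_7$&\\
2&$135_9$, $356_{14}$\\
3&$[14]_6$, $036_{10}$, $245_{12}$, $346_{14}$\\
4&$034_9$, $145_{12}$, $345_{14}$, $256_{15}$\\
5&$[34]_6$, $025_{10}$, $045_{12}$, $236_{14}$, $246_{15}$\\
6&$123_{10}$, $016_{11}$, $125_{12}$, $234_{13}$, $136_{14}$, $235_{14}$, $236_{15}$, $245_{15}$, $156_{16}$\\
7&$012_8$, $013_9$, $014_{10}$, $023_{10}$, $025_{12}$, $134_{13}$, $036_{14}$, $135_{14}$, $234_{14}$, $235_{15}$, $146_{16}$\\
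8&$[23]_9$, $012_9$, $013_{10}$, $[25]_{11}$, $[04]_{12}$, $015_{12}$, $034_{13}$, $124_{13}$, $[06]_{14}$, $035_{14}$, $134_{14}$, $126_{15}$, $234_{15}$, $136_{16}$, $145_{16}$, $056_{17}$\\
\midrule
$\mathsf E_8$&\\
2&$357_{15}$, $\ov{02}_{24}$\\
3&$036_{10}$, $\ov{25}_{20}$, $\ov{12}_{24}$\\
4&$145_{12}$, $256_{15}$, $\ov{37}_{18}$, $\ov{26}_{20}$, $\ov{03}_{25}$\\
5&$[34]_6$, $045_{12}$, $456_{18}$, $\ov{27}_{20}$, $\ov{23}_{24}$, $\ov{13}_{25}$\\
6&$237_{16}$, $\ov{45}_{21}$, $\ov{24}_{24}$, $\ov{23}_{25}$, $\ov{04}_{26}$\\
7&$234_{14}$, $235_{15}$, $256_{18}$, $\ov{56}_{20}$, $\ov{46}_{21}$, $\ov{25}_{24}$, $\ov{14}_{26}$\\
8&$012_9$, $013_{10}$, $015_{12}$, $134_{14}$, $234_{15}$, $136_{16}$, $\ov{67}_{19}$, $347_{20}$, $\ov{57}_{20}$, $\ov{47}_{21}$, $\ov{56}_{21}$, $567_{24}$, $\ov{26}_{24}$, $\ov{34}_{25}$, $\ov{24}_{26}$, $\ov{05}_{27}$\\
9&$012_{10}$, $034_{14}$, $146_{18}$, $345_{19}$, $346_{20}$, $\ov{67}_{20}$, $\ov{57}_{21}$, $267_{22}$, $467_{24}$, $\ov{27}_{24}$, $567_{25}$, $\ov{35}_{25}$, $\ov{34}_{26}$, $\ov{15}_{27}$\\
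10&$[05]_{15}$, $125_{16}$, $[07]_{17}$, $245_{19}$, $147_{20}$, $345_{20}$, $\ov{67}_{21}$, $257_{22}$, $367_{24}$, $457_{24}$, $467_{25}$, $\ov{36}_{25}$, $567_{26}$, $\ov{25}_{27}$, $\ov{06}_{28}$\\
11&$[34]_{12}$, $[15]_{15}$, $045_{18}$, $126_{18}$, $146_{20}$, $237_{21}$, $247_{22}$, $256_{22}$, $357_{24}$, $456_{24}$, $457_{25}$, $\ov{37}_{25}$, $\ov{45}_{26}$, $\ov{35}_{27}$, $\ov{16}_{28}$\\
12&$[01]_{13}$, $[02]_{14}$, $[03]_{15}$, $[04]_{16}$, $123_{16}$, $[16]_{17}$, $[06]_{18}$, $135_{19}$, $037_{20}$, $145_{20}$, $137_{21}$, $236_{21}$, $237_{22}$, $246_{22}$, $067_{23}$, $167_{24}$, $347_{24}$, $356_{24}$, $267_{25}$, $456_{25}$, $367_{26}$, $\ov{46}_{26}$, $467_{27}$, $\ov{45}_{27}$, $\ov{26}_{28}$, $\ov{07}_{29}$\\
13&$[01]_{14}$, $[12]_{14}$, $[02]_{15}$, $[13]_{15}$, $[03]_{16}$, $025_{18}$\\
14&$[01]_{15}$, $[12]_{15}$, $[45]_{15}$, $[02]_{16}$, $[25]_{17}$, $[15]_{18}$, $[37]_{18}$\\
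15&$[01]_{16}$, $[36]_{18}$, $014_{18}$\\
16&$[34]_{17}$, $[24]_{18}$, $[35]_{18}$\\
17&$[34]_{18}$, $012_{18}$\\
\bottomrule
\end{longtable}
}

\end{document}
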